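# A short proof of the bound 200/3 for non-Gorenstein canonical Fano threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Li proved that a non-Gorenstein $\mathbb Q$-factorial canonical Fano threefold of Picard number one has degree at most $200/3$, and described the case of equality. We give a short proof, with a stronger conclusion in that case. An elementary lemma on rational surfaces yields the inequality $c_1^3\le\frac{36}{11}\hat c_2c_1$, which does not involve the Fano index. Only six numerical cases then remain.

## 1. Introduction

Throughout, $X$ is a complex $\mathbb Q$-factorial canonical Fano threefold of Picard number one. Put $H=-K_X$ and $V=H^3$. Let $A$ be an ample generator of $\operatorname{Cl}(X)/\text{torsion}\cong\mathbb Z$. Then $H\equiv qA$, where $q=q_{\mathbb Q}(X)$. The index $q_W(X)$ is the largest integer dividing $H$ in $\operatorname{Cl}(X)$.

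For a torsion-free sheaf $\mathcal G$, define $\deg\mathcal G\in\frac1q\mathbb Z$ by $c_1(\mathcal G)\equiv(\deg\mathcal G)H$. Its slope is $\deg\mathcal G/\operatorname{rk}\mathcal G$. Thus $\deg T_X=1$.

**Theorem 1.** *If $X$ is not Gorenstein, then $V\le 200/3$. If equality holds, then $X$ has isolated singularities, $\operatorname{Cl}(X)\cong\mathbb Z$, and $q_W(X)=q_{\mathbb Q}(X)\in\{2,10\}$.*

As Li observed, $\mathbb P(1,1,3,5)$ attains the bound. Its singular points are $\frac13(1,1,2)$, which is terminal of index $3$, and $\frac15(1,1,3)$, which is Gorenstein canonical.

Theorem 1 contains the whole of [Li, Theorem 1.1]. That theorem gives the same bound and says that, in case of equality, $q_W=q_{\mathbb Q}\in\{2,4,10\}$ and:

1. if $q=2$, then $\operatorname{Sing}X$ has codimension $3$ or contains exactly one curve, of type $A_1$ and $H$-degree $1/3$;
2. if $q=4$, then $\operatorname{Sing}X$ contains exactly one curve, of type $A_1$ and $H$-degree $1/3$;
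3. if $q=10$, then every curve in $\operatorname{Sing}X$ has type $A_n$ with $n\le5$.

By Theorem 1, neither $q=4$ nor singular curves occur.

### Previous work

Prokhorov proved the degree bound $72$ for Gorenstein canonical Fano threefolds [P1], and the bound $125/2$ when $X$ is terminal and not Gorenstein [P2]. Jiang, Liu and Liu [JLL] proved $V\le72$ for every $X$ as above. Jiang, Zhang and Zou [JZZ] extended this to canonical weak Fano threefolds.

The only earlier proof of the bound $200/3$ that I know is Li's. It starts from the Kawamata–Miyaoka inequality of [JLL], which for $q\ge6$ reads
$$V\le\frac{4q^2}{q^2+2q-4}\,\hat c_2(X)\cdot H.$$
Here $\hat c_2$ is the orbifold second Chern class. The coefficient tends to $4$ as $q$ grows, and so does the coefficient in H. Liu's recent refinement [Liu, §4.1].

Li therefore examines twenty collections of basket indices and fifty candidate degrees, with their possible Fano indices. Eliminating the survivors, which include $q=20,40,84$, takes the Riemann–Roch formula for canonical threefolds and the bound $q\le66$ of Jiang and Liu [JL], as well as a two-ray minimal model program. The proof also uses the degree bounds of [JLL] and [JZZ].

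### What is new

We replace all of this by a uniform estimate.

**Theorem 2.** *Subsheaves of $T_X$ of rank one have degree at most $1/2$, and those of rank two have degree at most $5/6$. Consequently*
$$V\le\tfrac{36}{11}\,\hat c_2(X)\cdot H.$$

The rank one bound is [JLL, Proposition 3.6]; it is reproved along the way. Bie and Yu [BY] obtain slope bounds of this kind for *Gorenstein* Fano fourfolds, also by studying leaves of foliations. To my knowledge, the rank two bound without a Gorenstein hypothesis and the resulting inequality are new.

The whole case analysis then fits in one small table. We use no result of [Li], [JL] or [JZZ], no earlier bound for degrees or Fano indices, and no earlier Kawamata–Miyaoka inequality. The general tools that we do use are listed in §2, and all of them also underlie Li's proof.

The way we combine a Chern class inequality with Reid's formula and divisibility follows [JLL] and [Li]. Two ideas in the equality case come from [JL]: applying Riemann–Roch to crepant divisors, and bounding the volume of a leaf.

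## 2. Standard tools

**(a) Foliations.** Let $\mathcal F\subsetneq T_X$ be a foliation, that is, a nonzero saturated subsheaf closed under the Lie bracket. Suppose that all its nonzero torsion-free quotients have positive degree. By the Bogomolov–McQuillan theorem, its general leaf is algebraic with rationally connected closure ([KST, Theorem 1], applied to a general complete intersection curve).

There is then a family of leaves $X\xleftarrow{e}U\xrightarrow{p}T$. Here $U$ and $T$ are normal and projective, $e$ is birational, $p$ is equidimensional, and a general fibre of $p$ is the normalization of the closure of a leaf. If $\mathcal F_U$ is the foliation defined by $p$, then
$$K_{\mathcal F_U}+\Delta_U\sim_{\mathbb Q}e^*K_{\mathcal F},\qquad K_{\mathcal F}=-c_1(\mathcal F),$$
with $\Delta_U$ effective and $e$-exceptional. Every $e$-exceptional prime divisor dominating $T$ has coefficient at least $1$ in $\Delta_U$ [JLL, §3.2 and Proposition 3.5].

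**(b) Bogomolov's inequality.** Let $\mu_1\ge\mu_2\ge\mu_3$ be the Harder–Narasimhan slopes of $T_X$, repeated according to rank, so that $\sum\mu_i=1$. Bogomolov's inequality for the graded pieces ([KMM, Lemma 6.5], [JLL, Lemma 3.1]) gives
$$\hat c_2(X)\cdot H\ \ge\ \tfrac12\,(1-\mu_1^2-\mu_2^2-\mu_3^2)\,V.\tag{1}$$

**(c) Reid's formulas** [R, (10.2), (10.3)]. These hold for any canonical Fano threefold. Let $g\colon Y\to X$ be a crepant $\mathbb Q$-factorial terminalization, and write $H$ also for $g^*H=-K_Y$. Reid attaches to $Y$ a basket of quotient singularities $Q$ with indices $r_Q\ge2$. Their least common multiple $r$ is the Cartier index of $K_X$, and
$$c_2(X)\cdot H=24-\sum_Q\Big(r_Q-\frac1{r_Q}\Big).\tag{2}$$

A Weil divisor $D$ on $Y$ is locally a multiple of $K_Y$ [K, Corollary 5.2], say $i_QK_Y$ at $Q$, with $i_Q\in\mathbb Z/r_Q$. One has
$$\chi(\mathcal O_Y(D))=1+\tfrac1{12}D(D+H)(2D+H)+\tfrac1{12}D\cdot c_2(Y)+\sum_Qc_Q(D).$$
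Here $c_Q(D)=0$ if $i_Q=0$, and $c_Q(D)=-\frac18,-\frac29,-\frac19$ for $(r_Q,i_Q)=(2,1),(3,1),(3,2)$ respectively. If all $r_Q\le3$, adding the formulas for $D$ and $-D$ gives
$$\tfrac12\,H\cdot D^2\ \in\ \sum_{Q:\ i_Q\ne0}\frac{r_Q-1}{2r_Q}+\mathbb Z.\tag{3}$$

**(d) Singular curves.** At a general point of a curve $C\subset\operatorname{Sing}X$, the threefold is analytically the product of a line and a Du Val singularity. By [JLL, Theorem 4.6],
$$c_2(X)\cdot H-\hat c_2(X)\cdot H=\sum_{C\subset\operatorname{Sing}X}w_C\,H\cdot C,\tag{4}$$
where $w_C=\frac32$ for type $A_1$, $w_C=\frac83$ for type $A_2$, and $w_C\ge\frac{15}4$ for all other types.

## 3. A lemma on rational surfaces

**Lemma 3.** *Let $S$ be a smooth projective rational surface and $\Delta$ an effective $\mathbb Q$-divisor with $-(K_S+\Delta)$ nef. Suppose that some curve $C$ has coefficient at least $1$ in $\Delta$. Then there is a nef divisor $L$ with*
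$$0<-K_S\cdot L\le6\,\Delta\cdot L.$$

*Proof.* Suppose that there is no such $L$. Contracting a $(-1)$-curve other than $C$ preserves the hypotheses, and a suitable $L$ on the contracted surface pulls back to one on $S$. So we may assume that $S$ has no $(-1)$-curve except possibly $C$.

Write $\delta(D)$ for the coefficient of a curve $D$ in $\Delta$. If $D$ is smooth and rational with $D^2=-k$, then $(K_S+\Delta)\cdot D\le0$ reads
$$k\,\delta(D)\ \ge\ k-2+\sum_{D'\ne D}\delta(D')\,D'\cdot D.\tag{5}$$

*Step 1: the shape of $S$.* We have $S\ne\mathbb P^2$, since otherwise a line would serve as $L$. Choose a birational morphism $S\to\mathbb F_n$, and let $f$ be a general fibre of the ruling. Since $f$ does not serve as $L$, we have $\Delta\cdot f<\frac13$. Hence $C$ lies in a fibre, and every section has coefficient less than $\frac13$. By (5), every section has self-intersection at least $-2$.

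If $S=\mathbb F_n$, then $n\le2$, the curve $C$ is a fibre, and a section of self-intersection $n$ serves as $L$. So $S\to\mathbb F_n$ factors through the blow-up $S_1$ of one point. The singular fibre of $S_1$ consists of two $(-1)$-curves $D_0,D_1$. We keep the same names for strict transforms.

A $(-1)$-curve of $S$ lies over each point where $S\to S_1$ is not an isomorphism. As $S$ has at most one $(-1)$-curve, there is exactly one such point, it is $x=D_0\cap D_1$, and $C$ lies over it. Let $D_2$ be the exceptional curve of the blow-up of $x$, and put $\delta_i=\delta(D_i)$.

Sections of $S_1$ avoid the node $x$, and one of them, $\sigma$, has negative self-intersection. It is not a $(-1)$-curve, so $\sigma^2=-2$. Say that $\sigma$ meets $D_0$. Contracting $D_1$ on $S_1$ then gives $\mathbb F_2$, with $D_1$ mapping to a point off $\sigma$. Take a section of self-intersection $2$ through that point. Its strict transform $L$ on $S$ has $L^2=1$, so it is nef. Also $-K_S\cdot L=3$ and $L\cdot D_1=1$, whence $\delta_1\le\Delta\cdot L<\frac12$. Together with (5) for $\sigma$, this gives
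$$\delta_1<\tfrac12,\qquad \delta_0\le2\,\delta(\sigma)<\tfrac23.\tag{6}$$

*Step 2: coefficients increase towards $C$.* On $S$, the curve $\sigma$ and the components of the singular fibre form a tree of smooth rational curves. Take $C$ as its root. Every other vertex $D$ has $k=-D^2\ge2$ and has a parent $D^+$.

We claim that $\delta(D)<1$ implies $\delta(D^+)>\delta(D)$. Let $D$ be a counterexample closest to the root. Then $\delta(D^+)\le\delta(D)<1$, so $D^+\ne C$ and $\delta(D^{++})>\delta(D^+)$. With $k=-(D^+)^2$, inequality (5) gives $k\,\delta(D^+)>k-2+2\,\delta(D^+)$. This says $(k-2)(1-\delta(D^+))<0$, which is false. The claim follows.

Substituting the claim into (5), we obtain for every vertex with $\delta(D)<1$
$$\delta(D)>(k-2)\big(1-\delta(D)\big)+\sum_{D'\text{ a child of }D}\delta(D').\tag{7}$$

*Step 3: the contradiction.* If $D_1^2\le-3$, then (7) gives $\delta_1>1-\delta_1$. If $D_0^2\le-3$, then (7), with the child $\sigma$, gives $\delta_0>1-\delta_0+\frac12\delta_0$. Both contradict (6).

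So $D_0^2=D_1^2=-2$, and no point of these curves is blown up after $x$. Hence both are children of $D_2$. By (5), $\delta_2\le2\delta_0$ and $\delta_2\le2\delta_1<1$. Now (7) for $D_2$ gives $\delta_2>\delta_0+\delta_1\ge\delta_2$, which is absurd. ∎

## 4. Proof of Theorem 2

**Lemma 4.** *Let $\mathcal F$ be a foliation as in §2(a), of degree $d$. Let $S$ be the minimal resolution of a general fibre $F$ of $p$, and let $H_S$ be the pullback of $H$. Then $S$ is rational, and:*

1. *$-(K_S+\Delta)\equiv dH_S$ for an effective $\mathbb Q$-divisor $\Delta$ with some coefficient at least $1$;*
2. *$K_S+H_S$ is numerically equivalent to an effective $\mathbb Q$-divisor.*

*Proof.* The variety $S$ is rationally connected of dimension at most two, hence rational.

Some $e$-exceptional divisor dominates $T$. Indeed, let $B$ be a general very ample divisor on $T$. The nonzero effective divisor $D=e_*p^*B$ is ample, because $X$ is $\mathbb Q$-factorial of Picard number one. So the exceptional divisor $e^*D-p^*B$ is numerically nontrivial on $F$.

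Restricting the formula of §2(a) to $F$ therefore gives $K_F+\Delta_F\equiv-d\,e^*H|_F$, where $\Delta_F\ge0$ has a coefficient at least $1$. Let $K_S+\Delta$ be the pullback of $K_F+\Delta_F$. Since the resolution is minimal, $\Delta\ge0$ by the negativity lemma. This proves the first assertion.

Let $W\to U$ be a resolution, and $H_W$ the pullback of $H$. As $X$ is canonical, $K_W+H_W$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor. Restrict this to a general fibre $S'$ of $W\to T$, where $K_W|_{S'}=K_{S'}$. The resolution $S'\to F$ factors through $S$, and pushing forward to $S$ gives the second assertion. ∎

*Proof of Theorem 2.* It suffices to consider a saturated subsheaf $\mathcal F\subset T_X$. Let $d$ be its degree.

Suppose that $\mathcal F$ has rank one and $d>0$. Then Lemma 4 applies, with $S=\mathbb P^1$. It gives $d\deg H_S\le1$ and $\deg H_S\ge2$. Hence $d\le\frac12$.

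Suppose that $\mathcal F$ has rank two and $d>\frac12$. The Lie bracket induces a map $\det\mathcal F\to(T_X/\mathcal F)^{**}$ between rank one sheaves of degrees $d$ and $1-d<d$. This map vanishes, so $\mathcal F$ is a foliation. By the rank one case, its torsion-free quotients of rank one have degree at least $d-\frac12>0$. Thus Lemma 4 applies. For the nef divisor $L$ given by Lemma 3, we have $H_S\cdot L\ge-K_S\cdot L>0$ and
$$d\,H_S\cdot L=-(K_S+\Delta)\cdot L\le\tfrac56(-K_S\cdot L)\le\tfrac56\,H_S\cdot L.$$
Hence $d\le\frac56$.

Applied to the Harder–Narasimhan filtration, these bounds give $\frac16\le\mu_3\le\mu_1\le\frac12$. Write $\mu_i=\frac13+t_i$, so that $\sum t_i=0$ and $|t_i|\le\frac16$. Two of the $t_i$ have nonnegative product, so $\sum t_i^2\le2\max t_i^2\le\frac1{18}$. Therefore $\sum\mu_i^2\le\frac7{18}$, and (1) gives $\hat c_2(X)\cdot H\ge\frac{11}{36}V$. ∎

## 5. Proof of Theorem 1

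Assume that $X$ is not Gorenstein and that $V\ge200/3$.

### The bound

By Theorem 2, (2) and (4),
$$\sum_Q\Big(r_Q-\frac1{r_Q}\Big)\le24-\frac{11}{36}\cdot\frac{200}3=\frac{98}{27}<\frac{15}4.$$
The basket is nonempty, so its indices are $\{2\}$, $\{2,2\}$ or $\{3\}$. In these three cases, (3) with $D=K_Y$ says that the integer $rV$ is congruent to $1\bmod4$, $2\bmod4$ and $2\bmod6$ respectively.

Put $N=36\,r\,c_2(X)\cdot H-11\,rV$. Theorem 2 and (4) give
$$N\ \ge\ \sum_{C\subset\operatorname{Sing}X}36\,w_C\,(rH\cdot C)\ \ge\ 0.\tag{8}$$
This leaves six cases.

| indices | $r\,c_2(X)\cdot H$ | $rV$ | $N$ | $J$ at most |
|---|---|---|---|---|
| $\{2\}$ | $45$ | $137$ (prime) | $113$ | $3$ |
| $\{2\}$ | $45$ | $141=3\cdot47$ | $69$ | $2$ |
| $\{2\}$ | $45$ | $145=5\cdot29$ | $25$ | $1$ |
| $\{2,2\}$ | $42$ | $134=2\cdot67$ | $38$ | $1$ |
| $\{3\}$ | $64$ | $200$ | $104$ | $3$ |
| $\{3\}$ | $64$ | $206=2\cdot103$ | $38$ | $1$ |

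The last column is obtained as follows. Each $rH\cdot C$ is a positive integer. So a singular curve contributes to (8) at least $54$ if it has type $A_1$, at least $96$ if it has type $A_2$, and at least $135$ otherwise. Since $N\le113$, all singular curves have the same type $A_{J-1}$, with $J$ bounded as shown. We put $J=1$ if there are no singular curves.

The divisor $JA$ is then Cartier outside a finite set. Writing $rH$ as a difference of general very ample divisors, we see that $(rH)\cdot(JA)\cdot A$ is an integer. That is,
$$q^2\mid JrV.\tag{9}$$

In every row, $V>3\,c_2(X)\cdot H\ge3\,\hat c_2(X)\cdot H$, so $T_X$ is not semistable by (1). By Theorem 2, a destabilizing subsheaf has degree strictly between $0$ and $1$. Hence $q\ge2$.

But $JrV$ is squarefree in every row except the one with $rV=200$. By (9), the basket is therefore a single point of index $3$, and $V=200/3$. This proves the bound.

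### The case of equality

*The singularities are isolated.* Suppose that $C\subset\operatorname{Sing}X$ is a curve. Since $N=104<2\cdot54$, (8) forces $H\cdot C=\frac13$. Let $E\subset Y$ be the sum of the exceptional prime divisors with image $C$.

Take a general $\Sigma\in|mH|$, with $m$ large and divisible. Then $g^{-1}(\Sigma)\to\Sigma$ is the minimal resolution of a surface with Du Val singularities. The divisor $E$ cuts out the reduced exceptional curves over the $mH\cdot C$ points of $\Sigma\cap C$. Each of these is a tree of $(-2)$-curves, so it has self-intersection $-2$. Thus
$$\tfrac12H\cdot E^2=-H\cdot C=-\tfrac13.$$
By (3), this number lies in $\mathbb Z$ or in $\frac13+\mathbb Z$, a contradiction.

So $J=1$, and (9) gives $q\in\{2,5,10\}$.

*The index is not $5$.* Suppose that $q=5$, so that all degrees lie in $\frac15\mathbb Z$. If the Harder–Narasimhan filtration has no term of rank two, then its rank one term has degree in $(\frac13,\frac12]$. The slopes are then $(\frac25,\frac3{10},\frac3{10})$, and (1) gives $\frac{64}3\ge22$, which is false.

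So there is a term $\mathcal F$ of rank two. Its degree lies in $(\frac23,\frac56]$, and hence equals $\frac45$. As shown in §4, Lemma 4 applies to $\mathcal F$. Put $P=-(K_S+\Delta)\equiv\frac45H_S$. The image of $S$ in $X$ is numerically a positive integer multiple of $A$, so
$$P^2\ge\tfrac{16}{25}\,H^2\cdot A=\tfrac{128}{15}>\tfrac{25}3.$$

If $S=\mathbb P^2$, then $P^2\le4$ because $\deg\Delta\ge1$. So there is a birational morphism $S\to\mathbb F_n$. Write the pushforward of $P$ as $a\sigma+bf$, where $\sigma^2=-n$ and $f$ is a fibre. This class is nef and $\Delta\ge0$, so $a\le2$ and $na\le b\le n+2$. By the second assertion of Lemma 4, $a=\frac45H_S\cdot f\ge\frac85$. Hence $n\le3$, and
$$P^2\le a(2b-na)\le4a+na(2-a)\le10a-3a^2\le\tfrac{25}3,$$
a contradiction.

*The class group is torsion-free.* A torsion class of order $m\ge2$ defines a cyclic cover $X'\to X$ of degree $m$, étale over the smooth locus. Then $X'$ is a canonical Fano threefold [KM, Proposition 5.20]. A general very ample surface in $X$ misses the finitely many singular points. Computing on such a surface gives
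$$c_2(X')\cdot(-K_{X'})=m\,c_2(X)\cdot H=\tfrac{64}3m>24.$$
This contradicts (2) for $X'$.

Hence $\operatorname{Cl}(X)=\mathbb ZA$ and $q_W(X)=q_{\mathbb Q}(X)\in\{2,10\}$. ∎

**Remarks.** (i) The exclusion of $q=5$ in [Li, Proposition 4.4] lists only the slopes $(\frac25,\frac3{10},\frac3{10})$. For the slopes $(\frac25,\frac25,\frac15)$, inequality (1) is an equality, so a further argument such as the one above is needed.

(ii) The inequality of [Liu, §4.1], which we have not used, excludes both $q=2$ and $q=5$ when $V=200/3$ and $c_2(X)\cdot H=64/3$. Combined with the proof above, it shows that equality forces $q=10$.
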